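\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title{The exact integrability condition for\\ time-varying cocyclic one-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyons and Yang integrate a time-varying cocyclic one-form against a group-valued path when its variation along the path is bounded by $\omega^\theta$, $\theta>1$. We determine all monotone bounds that guarantee the existence of the integral, with values in an arbitrary Banach algebra, and identify the best error estimate with the cost of an optimal binary tree. For every $p>1$, we also determine the moduli of continuity that make a one-form integrable against all $p$-rough paths.
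\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Young \cite{Y36} proved the convergence of Riemann sums by deleting the points of a partition one at a time and adding up the errors. Lyons \cite{L98} carried the argument over to almost multiplicative functionals, and Gubinelli \cite{G04} and Feyel and de La Pradelle \cite{FP} isolated its additive form, the sewing lemma. Lyons and Yang \cite{LY} gave it a geometric form. For a path $g$ in a group and a path $\beta$ of cocyclic one-forms with values in a graded nilpotent group, their Theorem 15 constructs $\int\beta(g)\,dg$ under a boundedness assumption and the condition
\begin{equation}\label{LYcond}
\|(\beta_u-\beta_s)(g_u,g_{u,t})\|\le\omega(s,t)^\theta,\qquad s<u<t,
\end{equation}
where $\omega$ is a control and $\theta>1$. The local error of the integral is then $O(\omega(s,t)^\theta)$.

Weaker sufficient conditions are known. Feyel, de La Pradelle and Mokobodzki \cite{FPM} allow a bound $V(t-s)$. In the additive case they assume the Dini condition $\sum_k2^kV(2^{-k})<\infty$. In the non-commutative case they need $\sum_k\lambda^kV(2^{-k})<\infty$ for some $\lambda>2$, which still forces a power gain. So does the hypothesis of Brault and Lejay \cite{BL} on the remainder in their sewing lemma for flows. Further extensions are due to Yaskov \cite{Ya}, Stepanov and Trevisan \cite{ST}, Friz, Kern and Zorin-Kranich \cite{FKZ}, and Curry and Manchon \cite{CM}. At exponents $\theta\le1$, sewing maps exist \cite{BZ} but cannot be both local and homogeneous \cite{CF}. For Stieltjes integrals of functions of generalized variation, existence conditions and their sharpness have been studied since Young \cite{Y38}; see \cite{LO,D}.

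The Dini condition is not the end of the matter, even for real-valued integrals. A continuous function with modulus $m$ can be integrated against $dt$. The corresponding bound is $m(u-s)(t-u)$, and no Dini function of $t-s$ dominates it when $m$ tends to zero slowly. We therefore replace the right side of \eqref{LYcond} by an arbitrary monotone function $\Delta(s,u,t)$, and ask which $\Delta$ guarantee the integral, and with what error.

Subdivide $[s,t]$ by successive cuts, paying $\Delta(a,u,b)$ to cut $[a,b]$ at $u$. Let $\Omega(s,t)$ be the least cost of subdividing $[s,t]$ indefinitely. We prove the following.
\begin{enumerate}
\item The bound $\Delta$ guarantees convergence of the Riemann products \emph{if and only if} $\inf_D\sum_{I\in D}\Omega(I)=0$, where $D$ runs over partitions. The criterion is the same for real-valued sums as for products in any Banach algebra. For sums, and for products of contractions, the best error bound is \emph{exactly} $\Omega(s,t)$ (Theorem \ref{main} and Corollary \ref{oneforms}).
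\item For bounds $\phi(\omega(s,u),\omega(u,t))$ the criterion becomes explicit: there must be a sequence $h_k\downarrow0$ with
\[
\sum_k\frac{\min\{\phi(h_{k+1},h_k),\phi(h_k,h_{k+1})\}}{h_{k+1}}<\infty
\]
(Theorem \ref{series}). This contains both the Riemann--Stieltjes integral and the Dini condition. In particular, the power gain in the non-commutative theorem of \cite{FPM} is unnecessary.
\item Rough integration is usually carried out for $\mathrm{Lip}(\gamma)$ one-forms with $\gamma>p-1$ \cite{L98,LY,LiuY}. For every $p>1$, the one-forms whose derivative of order $[p]-1$ has modulus $m$ are all integrable against all $p$-rough paths \emph{if and only if} $\int_0^1m(h)h^{[p]-p-1}dh<\infty$ (Theorem \ref{rough}).
\end{enumerate}

Bounding a Riemann sum by the cost of a tree is Young's idea, and minimizing over trees is the classical problem of optimal binary search trees \cite{K}. The new observation is that, for monotone $\Delta$, the minimal cost is itself almost additive, with defect between $0$ and $\Delta$. It therefore supplies the extremal example. The counterexamples come from combining such cost functions by an envelope construction, analogous to the usual one for Lipschitz functions.

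\subsection{Time-varying cocyclic one-forms}

We recall the setting of \cite{LY}. Let $\mathcal H$ and $\mathcal G$ be topological groups in unital Banach algebras. A cocyclic one-form $\beta\in B(\mathcal H,\mathcal G)$ assigns continuously to each $a\in\mathcal H$ a bounded linear map $\beta(a,\cdot)$ between the algebras, so that $\beta(a,b)\in\mathcal G$ and
\[
\beta(a,b)\beta(ab,c)=\beta(a,bc),\qquad a,b,c\in\mathcal H.
\]
A Banach space $\mathcal U$ is regarded as the group $1\oplus\mathcal U$ in the algebra $\R\oplus\mathcal U$ with $\mathcal U\cdot\mathcal U=0$.

For paths $g$ in $\mathcal H$ and $\beta$ in $B(\mathcal H,\mathcal G)$ on $[0,T]$, put $g_{s,t}=g_s^{-1}g_t$ and $\mu_{s,t}=\beta_s(g_s,g_{s,t})$. For a partition $D=\{t_0<\dots<t_l\}$, put
\[
\mu^D=\mu_{t_0,t_1}\mu_{t_1,t_2}\cdots\mu_{t_{l-1},t_l}.
\]
The integral $\int_s^t\beta(g)\,dg$ is the limit of $\mu^D$ over partitions of $[s,t]$ as the mesh $|D|$ tends to zero. The cocyclic identity gives
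\begin{equation}\label{defect}
\mu_{s,u}\mu_{u,t}-\mu_{s,t}=\mu_{s,u}\,(\beta_u-\beta_s)(g_u,g_{u,t}).
\end{equation}
We write $I\in D$ for the intervals of $D$, and $\mu_I$ for $\mu_{s,t}$ when $I=[s,t]$. A control is a continuous, nonnegative, superadditive function of intervals that vanishes on the diagonal.

\section{Construction of the integral}

\subsection{Assumptions on the target}

\begin{definition}[Target, Germ]
A \emph{target} is a monoid with a complete metric $d$ and a weight $|\cdot|\ge0$ such that
\[
|1|=1,\qquad |xy|\le|x||y|,\qquad \big||x|-|y|\big|\le d(x,y),\qquad d(axb,ayb)\le|a||b|\,d(x,y).
\]
A \emph{germ} is a function $\mu_{s,t}$, $0\le s\le t\le T$, with values in a target and $\mu_{t,t}=1$. It is \emph{bounded} if $|\mu_{s,t}|\le M$ for some $M\ge1$.
\end{definition}

A unital Banach algebra is a target, with its norm as weight. The additive group of a Banach space is a target with weight identically $1$, as is any complete group with a bi-invariant metric. The monoids of \cite{FPM} are targets: rescale $d$ so that their weight is $1$-Lipschitz, and then replace the weight by $1+d(\cdot,1)$.

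For a real-valued function of intervals we write $\delta\mu(s,u,t)=\mu_{s,t}-\mu_{s,u}-\mu_{u,t}$.

\subsection{Gauges and trees}

\begin{definition}[Gauge]
A \emph{gauge} is a bounded function $\Delta(s,u,t)\ge0$ of $0\le s<u<t\le T$ which tends to zero uniformly as $t-s\to0$ and satisfies
\begin{equation}\label{mono}
\Delta(s',u,t')\le\Delta(s,u,t)\qquad\text{for } s\le s'<u<t'\le t.
\end{equation}
We set $\Delta=0$ when $u\in\{s,t\}$. The gauge is \emph{tapered} if it tends to zero uniformly as $\min(u-s,t-u)\to0$. A germ \emph{obeys} $\Delta$ if $d(\mu_{s,u}\mu_{u,t},\mu_{s,t})\le\Delta(s,u,t)$ for all $s<u<t$.
\end{definition}

Every continuous germ obeys a least gauge, obtained by taking the supremum of the defect over $s'$ and $t'$ as in \eqref{mono}. By uniform continuity, this gauge is tapered.

\begin{definition}[Tree]
A \emph{tree} on $[s,t]$ is defined recursively. It is either trivial, with the single leaf $[s,t]$, or it consists of a cut $(s,u,t)$ with $s<u<t$, a tree on $[s,u]$ and a tree on $[u,t]$. Trees are finite, so their leaves form a partition. The \emph{cost} of a tree is the sum of $\Delta$ over its cuts.

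For a finite set $F\subset[0,T]$, let $\Lambda_F(s,t)$ be the infimum of the costs of trees on $[s,t]$ which cut at every point of $F\cap(s,t)$, and possibly elsewhere. Put
\[
\Omega(s,t)=\sup_F\Lambda_F(s,t)\in[0,\infty],\qquad \Lambda_F(t,t)=\Omega(t,t)=0.
\]
\end{definition}

The function $\Lambda_F$ is finite, increases with $F$, and vanishes on intervals with no point of $F$ in their interior. For a real germ and a tree on $[s,t]$,
\begin{equation}\label{treeid}
\mu_{s,t}-\sum_{\text{leaves }J}\mu_J=\sum_{\text{cuts}}\delta\mu .
\end{equation}

\begin{lemma}[Restriction]\label{restrict}
Let $\tau$ be a tree on $[s,t]$ and $s<u<t$. There are trees $\tau'$ on $[s,u]$ and $\tau''$ on $[u,t]$, whose cut points are those of $\tau$ in $(s,u)$ and $(u,t)$ respectively, with $\cost\tau'+\cost\tau''\le\cost\tau$. Consequently
\begin{equation}\label{key}
0\le\delta\Lambda_F\le\Delta,\qquad
\Omega(s,u)+\Omega(u,t)\le\Omega(s,t)\le\Omega(s,u)+\Omega(u,t)+\Delta(s,u,t).
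\end{equation}
\end{lemma}

\begin{proof}
We use induction on the number of cuts, the trivial tree being clear. Let $(s,v,t)$ be the first cut. If $v=u$, take the two subtrees. If $v>u$, split the subtree on $[s,v]$ at $u$ by induction, obtaining $\tau'$ and a tree on $[u,v]$. Join the latter to the subtree on $[v,t]$ by the cut $(u,v,t)$. This cut costs at most $\Delta(s,v,t)$ by \eqref{mono}. The case $v<u$ is symmetric.

It follows that $\delta\Lambda_F\ge0$. Joining two trees by the cut $(s,u,t)$ gives $\delta\Lambda_F\le\Delta$. Letting $F$ increase gives the inequalities for $\Omega$.
\end{proof}

By iteration, a tree restricts to the intervals of any partition without an increase in total cost.

\subsection{Existence of the integral}

\begin{condition}[Tree Condition]\label{TC}
The gauge $\Delta$ satisfies $\inf_D\sum_{I\in D}\Omega(I)=0$, the infimum being over partitions of $[0,T]$.
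\end{condition}

\begin{theorem}[Existence of Integral]\label{main}
For a gauge $\Delta$ the following are equivalent.
\begin{enumerate}
\item[(a)] Condition \ref{TC} holds.
\item[(b)] For every bounded germ that obeys $\Delta$, in any target, the products $\mu^D$ over partitions of $[0,T]$ converge as $|D|\to0$.
\item[(c)] For every real germ with $|\delta\mu|\le\Delta$, the sums $\sum_{I\in D}\mu_I$ converge as $|D|\to0$.
\end{enumerate}
Suppose they hold, and let $\mu$ obey $\Delta$ with $|\mu|\le M$. Then the limit $\mathcal J_{s,t}$ exists on every subinterval, $\mathcal J_{s,u}\mathcal J_{u,t}=\mathcal J_{s,t}$, and for every partition $D$ of $[s,t]$,
\begin{equation}\label{error}
d(\mathcal J_{s,t},\mu^D)\le L^2\sum_{I\in D}\Omega(I);\qquad\text{in particular}\quad d(\mathcal J_{s,t},\mu_{s,t})\le L^2\,\Omega(s,t).
\end{equation}
Here $L=1$ if $M=1$, and in general $L=K^{1+2K^4\Omega(0,T)}$ with $K=M+2$. The real germ $\mu=\Omega$ obeys $\Delta$ and gives equality in \eqref{error}, with $L=1$, for all $s$, $t$ and $D$.
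\end{theorem}

\begin{remark}
Statement (c) is a special case of (b). The implication (c)$\Rightarrow$(b) says that non-commutativity never requires additional regularity. We do not claim that the value of $L$ is optimal when $M>1$.
\end{remark}

\begin{proof}[Proof of (a)$\Rightarrow$(b) and of the estimates]
Fix a partition $D_0$ with $\sum_{I\in D_0}\Omega(I)<\infty$. By \eqref{key}, $\Omega(0,T)<\infty$. If $|D|$ is less than the length of every interval of $D_0$, then \eqref{key}, applied through the partition $D\cup D_0$, gives
\[
\sum_{I\in D}\Omega(I)\le\sum_{I\in D_0}\Omega(I)+\#D_0\,\sup_{t-s\le|D|}\Delta(s,u,t).
\]
So Condition \ref{TC} implies
\begin{equation}\label{fine}
\sum_{I\in D}\Omega(I)\to0\qquad\text{as }|D|\to0.
\end{equation}
The same holds on subintervals, since a fine partition of $[s,t]$ extends to one of $[0,T]$. The germ $\Omega$ obeys $\Delta$ by \eqref{key} and has $\mathcal J=0$ by \eqref{fine}. This proves the last assertion.

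We next show that $|\mu^D|\le L$ for all partitions of all subintervals. This is clear if $M=1$. In general, put $\varepsilon=K^{-4}$, and write $\mu^\tau$ for the product over the leaves of a tree $\tau$.

\emph{Step 1. If $\tau$ is a tree on $[s,t]$ of cost at most $\varepsilon$, then $d(\mu^\tau,\mu_{s,t})\le K^2\cost\tau$, and hence $|\mu^\tau|\le M+1$.}
Use induction on the number of cuts. Remove a cut $(a,u,b)$ whose two children are leaves, obtaining a tree $\tau_0$. Then
\[
\mu^\tau=P\mu_{a,u}\mu_{u,b}Q,\qquad \mu^{\tau_0}=P\mu_{a,b}Q.
\]
By Lemma \ref{restrict}, each of $P$ and $Q$ is either $1$ or the product over a tree with fewer cuts than $\tau$ and cost at most $\varepsilon$. So $|P|,|Q|\le K$ and $d(\mu^\tau,\mu^{\tau_0})\le K^2\Delta(a,u,b)$. Apply the inductive hypothesis to $\tau_0$.

\emph{Step 2. If $\Omega(s,t)<\varepsilon$, then $|\mu^D|\le K$ for every partition $D=\{t_0<\dots<t_l\}$ of $[s,t]$.}
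Use induction on $l$. Choose a tree $\tau$ of cost less than $\varepsilon$ that cuts at the interior points of $D$, and let $\tau_i$ be its restriction to $[t_i,t_{i+1}]$. Pass from $\mu^\tau$ to $\mu^D$ by replacing $\mu^{\tau_i}$ with $\mu_{t_i,t_{i+1}}$, for $i=0,\dots,l-1$ in turn. At each replacement, the factor on the left has weight at most $K$ by induction. The factor on the right has weight at most $K$ by Step 1 and Lemma \ref{restrict}. Therefore
\[
d(\mu^\tau,\mu^D)\le K^4\sum_i\cost\tau_i\le1,
\]
and $|\mu^D|\le M+2$.

\emph{Step 3. General partitions.}
Working from the left, group the intervals of $D$ into blocks, closing a block as soon as $\Omega$ of its union is at least $\varepsilon$. By superadditivity there are at most $\Omega(0,T)/\varepsilon$ closed blocks. Step 2 applies to a closed block with its last interval removed, so its product has weight at most $KM\le K^2$. The final unclosed block has weight at most $K$. Thus $|\mu^D|\le L$.

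\emph{Step 4. Convergence.}
Merging two adjacent intervals $[a,u]$ and $[u,b]$ of any partition now changes the product by at most $L^2\Delta(a,u,b)$. Let $D\subset D'$ be partitions of $[s,t]$ and let $\eta>0$. On each $I\in D$ choose a tree that cuts at the points of $D'$ interior to $I$, so that the total cost is at most $\sum_{I\in D}\Omega(I)+\eta$. Let $E\supset D'$ be the partition formed by all the leaves. Undoing the cuts leads from $E$ to $D$. Undoing the cuts of the restrictions to the intervals of $D'$ leads from $E$ to $D'$. Hence
\begin{equation}\label{cauchy}
\max\big\{d(\mu^E,\mu^D),\,d(\mu^E,\mu^{D'})\big\}\le L^2\Big(\sum_{I\in D}\Omega(I)+\eta\Big).
\end{equation}
In particular $d(\mu^D,\mu^{D'})\le2L^2\sum_{I\in D}\Omega(I)$. Comparing two partitions with their common refinement and using \eqref{fine}, we see that $\mathcal J_{s,t}$ exists. It is multiplicative because multiplication is continuous. Finally, let $|D'|\to0$ in \eqref{cauchy}. Then $\mu^E\to\mathcal J_{s,t}$, and \eqref{error} follows.
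\end{proof}

\subsection{Necessity of the tree condition}

A sum of many germs that obey $\Delta$ need not obey any fixed multiple of $\Delta$. The next lemma lets us take infima instead, at no loss.

\begin{lemma}[Envelope]\label{envelope}
Let $c\ge0$ be a real germ with $\delta c\ge-\Delta$, and put
\[
\widehat c_{s,t}=\inf_\tau\Big\{\cost\tau+\sum_{\text{leaves }J}c_J\Big\},
\]
the infimum being over trees on $[s,t]$. Then $0\le\widehat c\le c$ and $|\delta\widehat c|\le\Delta$. Moreover, if a real germ $\nu$ satisfies $\delta\nu\le\Delta$, and $\nu\le c$ on all subintervals of $I$, then $\nu_I\le\widehat c_I$.
\end{lemma}

\begin{proof}
The trivial tree gives $\widehat c\le c$, and joining two trees gives $\delta\widehat c\le\Delta$. Now restrict a tree on $[s,t]$ to $[s,u]$ and $[u,t]$. The total cost does not increase. The leaves are unchanged, except that one leaf $[a,b]$ may be split at $u$. In that case
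\[
c_{a,u}+c_{u,b}\le c_{a,b}+\Delta(a,u,b)\le c_{a,b}+\Delta(s,u,t).
\]
Hence $\delta\widehat c\ge-\Delta$. The last assertion follows from \eqref{treeid} applied to $\nu$.
\end{proof}

For a real germ, put
\begin{equation}\label{tilde}
\widetilde\mu_{s,t}=\mu_{s,t}-\mu_{0,t}+\mu_{0,s}=-\delta\mu(0,s,t).
\end{equation}
It differs from $\mu$ by an additive function, so $\delta\widetilde\mu=\delta\mu$.

\begin{proof}[Proof of (c)$\Rightarrow$(a) in Theorem \ref{main}]
Suppose that Condition \ref{TC} fails.

\emph{Case 1: $\Omega(0,T)=\infty$.} Choose $F_j$ with $\Lambda_{F_j}(0,T)\ge4^j$, and put $\mu=\sum_{j\ge1}2^{-j}\widetilde\Lambda_{F_j}$. The series converges because $|\widetilde\Lambda_F|\le\sup\Delta$, and $0\le\delta\mu\le\Delta$. The Riemann sum of $\widetilde\Lambda_F$ over $D$ is $\sum_{I\in D}\Lambda_F(I)-\Lambda_F(0,T)$. It is never positive, and it equals $-\Lambda_F(0,T)$ when $D\supset F$. So $\sum_{I\in D}\mu_I\le-2^j$ whenever $D\supset F_j$, and (c) fails.

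\emph{Case 2: $\Omega(0,T)<\infty$ and $A:=\inf_D\sum_{I\in D}\Omega(I)>0$.} Choose partitions $D_1\subset D_2\subset\cdots$ with $|D_j|\to0$ such that, writing $\Lambda_j=\Lambda_{D_j}$,
\begin{equation}\label{choice}
\sum_{I\in D_j}\big(\Omega(I)-\Lambda_{j+1}(I)\big)\le\frac1j .
\end{equation}
Put
\[
W_k=\Omega-\Lambda_{2k+1}+\Lambda_{2k},\qquad c=\inf_{k\ge1}W_k,\qquad \mu=\widehat c.
\]
Each $W_k$ is nonnegative and satisfies $\delta W_k\ge-\Delta$ by \eqref{key}. Both properties pass to the infimum $c$. So $|\delta\mu|\le\Delta$ by Lemma \ref{envelope}.

On the intervals of $D_{2k}$ we have $\Lambda_{2k}=0$. Since $\mu\le W_k$, \eqref{choice} gives
\[
\sum_{I\in D_{2k}}\mu_I\le\frac1{2k}.
\]
Now let $J$ be a subinterval of some $I\in D_{2k+1}$. For $j\le k$ we have $W_j(J)=\Omega(J)\ge\Lambda_{2k+2}(J)$. For $j>k$ we have $W_j(J)\ge\Lambda_{2j}(J)\ge\Lambda_{2k+2}(J)$. Thus $c\ge\Lambda_{2k+2}$ on all subintervals of $I$, and Lemma \ref{envelope} gives $\mu_I\ge\Lambda_{2k+2}(I)$. By \eqref{choice},
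\[
\sum_{I\in D_{2k+1}}\mu_I\ge A-\frac1{2k+1}.
\]
Again (c) fails.
\end{proof}

\subsection{Integration of cocyclic one-forms}

The examples just constructed can be realized by continuous one-forms and continuous paths.

\begin{corollary}[Cocyclic One-Forms]\label{oneforms}
Let $\Delta$ be a gauge and $\mathcal G$ a closed group in a unital Banach algebra. Consider continuous paths $g$ in $\mathcal H$ and $\beta$ in $B(\mathcal H,\mathcal G)$ with
\begin{equation}\label{newcond}
\|\beta_s(g_s,g_{s,t})\|\le M,\qquad \|(\beta_u-\beta_s)(g_u,g_{u,t})\|\le\Delta(s,u,t).
\end{equation}
\begin{enumerate}
\item[(i)] If Condition \ref{TC} holds, then the integral exists in $\mathcal G$, and
\begin{equation}\label{newerror}
\Big\|\int_s^t\beta(g)\,dg-\beta_s(g_s,g_{s,t})\Big\|\le C\,\Omega(s,t),
\end{equation}
where $C$ depends only on $M$ and $\Omega(0,T)$. One can take $C=1$ if $M=1$, or if $\beta$ is Banach-space valued.
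\item[(ii)] Suppose that $\Delta$ is tapered. If Condition \ref{TC} fails, there is a pair $(\beta,g)$ satisfying \eqref{newcond} for some $M$, with $\beta$ real-valued, whose integral does not exist. If it holds, there is such a pair giving equality in \eqref{newerror}, with $C=1$, for all $s<t$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{defect}, the germ $\beta_s(g_s,g_{s,t})$ obeys $M\Delta$. In the Banach-space valued case it obeys $\Delta$ as an additive germ. So (i) follows from Theorem \ref{main}.

For (ii), let $\mu$ be the divergent germ or the extremal germ of Theorem \ref{main}. Passing to $\widetilde\mu$ changes neither convergence nor the error. For $s\le s'\le t\le t'$,
\[
\widetilde\mu_{s,t'}-\widetilde\mu_{s,t}=\delta\mu(s,t,t')-\delta\mu(0,t,t'),\qquad
\widetilde\mu_{s,t}-\widetilde\mu_{s',t}=\delta\mu(s,s',t)-\delta\mu(0,s,s').
\]
As $\Delta$ is tapered, $\widetilde\mu$ is continuous. Extend it by zero to $s>t$. Let $\rho$ be a modulus of continuity for it in each variable, with $\rho(h)\ge h$. Let $E$ be the Banach space of real functions on $[0,T]$ with norm
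\[
\sup|v|+\sup_{s\ne s'}\frac{|v(s)-v(s')|}{\rho(|s-s'|)^{1/2}}.
\]
Take $\mathcal H=1\oplus E$, and define
\[
g_t=1\oplus\widetilde\mu_{\cdot,t},\qquad \beta_s(a,r\oplus v)=r\oplus v(s).
\]
Each $\beta_s$ is cocyclic, and $\|\beta_s(a,\cdot)-\beta_{s'}(a,\cdot)\|\le\rho(|s-s'|)^{1/2}$. A double difference of $\widetilde\mu$ is at most $2\min\{\rho(|s-s'|),\rho(|t-t'|)\}$, so
\[
\|g_t-g_{t'}\|\le\rho(|t-t'|)+2\rho(|t-t'|)^{1/2}.
\]
Thus $\beta$ and $g$ are continuous. Finally $\beta_s(g_s,g_{s,t})=1\oplus\widetilde\mu_{s,t}$, and $(\beta_u-\beta_s)(g_u,g_{u,t})=0\oplus(-\delta\mu(s,u,t))$.
\end{proof}

\section{Gauges given by a control}

Let $\phi:[0,\infty)^2\to[0,\infty)$ be nondecreasing in each variable, with $\phi(h,h)\to0$ as $h\to0$. For $0<a<b$, put
\[
\kappa(a,b)=\frac{\min\{\phi(a,b),\phi(b,a)\}}{a}.
\]
This is a price, per unit length, for passing from scale $b$ to scale $a$. For $a,h>0$ define
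\[
R_a(h)=\inf\Big\{\sum_{k=0}^{l-1}\kappa(h_{k+1},h_k):\ h=h_0>\dots>h_l>0,\ h_l\le a\Big\},\qquad R(h)=\sup_{a>0}R_a(h).
\]
We allow $l=0$, so that $R_a(h)=0$ for $h\le a$, and we set $R(0)=0$.

\begin{theorem}[Series Criterion]\label{series}
The following are equivalent.
\begin{enumerate}
\item[(a)] There is a strictly decreasing sequence $h_k\to0$ with $\sum_k\kappa(h_{k+1},h_k)<\infty$.
\item[(b)] For every control $\omega$, the gauge $\phi(\omega(s,u),\omega(u,t))$ satisfies Condition \ref{TC}.
\item[(c)] The integral exists for every continuous pair $(\beta,g)$, with $\beta$ real-valued, that satisfies \eqref{newcond} with $\Delta=\phi(u-s,t-u)$.
\end{enumerate}
For the gauge in (b), and also for the larger gauge
\begin{equation}\label{larger}
\min\big\{\phi(\omega(s,u),\omega(s,t)),\ \phi(\omega(s,t),\omega(u,t))\big\},
\end{equation}
we have $\Omega(s,t)\le\omega(s,t)R(\omega(s,t))$, and (a) implies Condition \ref{TC}. For the gauge $\phi(u-s,t-u)$ and $h=t-s$,
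\begin{equation}\label{twosided}
\tfrac18\,hR(h/4)\le\Omega(s,t)\le hR(h).
\end{equation}
\end{theorem}

\begin{proof}
For $0<x<y$,
\begin{equation}\label{Rlip}
R_a(x)\le R_a(y)\le R_a(x)+\kappa(x,y).
\end{equation}
The second inequality follows by putting $y$ in front of a chain from $x$. The first is trivial if $x\le a$. Otherwise a chain from $y$ has a step with $h_{k+1}<x\le h_k$, and $x,h_{k+1},\dots,h_l$ is a chain of no greater cost.

Statement (a) is equivalent to $R(0+)=0$. Indeed, $R(h_k)$ is at most the $k$-th tail of the series. Conversely, if $R(0+)=0$, choose $b_j\downarrow0$ with $R(b_j)<2^{-j}$, and put $x_1=b_1$. From $x_j\le b_j$ there is a chain of cost less than $2^{-j}$ ending at a point $x_{j+1}\le\min(b_{j+1},x_j/2)$. Concatenating these chains gives (a).

\emph{Upper bound.} We use the gauge \eqref{larger}, and may assume $h_0:=\omega(s,t)>0$. Fix a finite set $F$ and a chain $h_0>\dots>h_l$ with $h_l\le a$. We build a tree in stages, so that all pieces have $\omega\le h_k$ at the start of stage $k$.

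During stage $k$, as long as some piece has $\omega>h_{k+1}$, cut from one of its ends an interval with $\omega$ exactly $h_{k+1}$. This is possible by continuity. With the cheaper choice of end, the cut costs at most $h_{k+1}\kappa(h_{k+1},h_k)$. The intervals cut off in this stage do not overlap, so there are at most $\omega(s,t)/h_{k+1}$ of them. The stage therefore costs at most $\omega(s,t)\kappa(h_{k+1},h_k)$.

After the last stage, cut at the remaining points of $F$, at a cost of at most $\phi(a,a)$ each. This gives
\[
\Lambda_F(s,t)\le\omega(s,t)R_a(\omega(s,t))+\#F\,\phi(a,a).
\]
Let $a\to0$ and take the supremum over $F$ to obtain the upper bound. Consequently
\[
\sum_{I\in D}\Omega(I)\le\omega(0,T)\,R\big(\max_{I\in D}\omega(I)\big),
\]
and (a) implies Condition \ref{TC}. Corollary \ref{oneforms} gives (b)$\Rightarrow$(c).

\emph{Lower bound.} Consider the real germ $\mu_{s,t}=\int_{h/4}^{h/2}R_a$, where $h=t-s$. Let $x\le y$ be the two lengths $u-s$ and $t-u$, in increasing order. Then
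\[
\delta\mu(s,u,t)=\int_{y/2}^{(x+y)/2}R_a-\int_{y/4}^{(x+y)/4}R_a-\int_{x/4}^{x/2}R_a .
\]
The three intervals lie in $[x/4,y]$ and have lengths $x/2$, $x/4$ and $x/4$. By \eqref{Rlip},
\[
|\delta\mu(s,u,t)|\le\tfrac x2\,\kappa(x/4,y)\le2\phi(u-s,t-u).
\]
The germ vanishes on intervals of length at most $2a$. Applying \eqref{treeid} to trees that cut at the points of a fine partition gives $\mu_{s,t}\le2\Omega(s,t)$. Since $\mu_{s,t}\ge\frac h4R_a(h/4)$, we obtain \eqref{twosided}.

\emph{(c)$\Rightarrow$(a).} Put $\phi'(a,b)=\min\{\phi(a,b),\sqrt a,\sqrt b\}$. The gauge $\phi'(u-s,t-u)$ is tapered, so (c) and Corollary \ref{oneforms} show that it satisfies Condition \ref{TC}. Apply \eqref{fine} to uniform partitions and use \eqref{twosided}. We get $R(0+)=0$ for $\phi'$, so (a) holds for $\phi'$. The terms of that series are $\min\{\kappa(h_{k+1},h_k),h_{k+1}^{-1/2}\}$. They tend to zero, so they eventually equal $\kappa(h_{k+1},h_k)$.
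\end{proof}

\begin{example}[Dini Condition]\label{dini}
Let $V$ be nondecreasing with $V(0+)=0$, and let $\phi(a,b)=V(\max(a,b))$. The gauge \eqref{larger} is then $V(\omega(s,t))$, and $\kappa(a,b)=V(b)/a\ge\int_a^bV(x)x^{-2}dx$. Using the dyadic chain for the upper bound, we find
\[
\int_0^h\frac{V(x)}{x^2}\,dx\le R(h)\le\frac2h\sum_{k\ge0}2^kV(2^{-k}h).
\]
So $\omega^\theta$ in \eqref{LYcond} may be replaced by $V(\omega)$, for all controls and in every Banach algebra, precisely when $\int_0^1V(x)x^{-2}dx<\infty$.
\end{example}

\begin{example}[Beyond the Dini Condition]
Let $m$ be nondecreasing with $m(0+)=0$, and let $\phi(a,b)=m(a)b$. Then $\kappa(h_{k+1},h_k)\le m(h_k)$, so (a) always holds. This recovers the Riemann--Stieltjes integral.

If $\phi(a,b)=b\log(1/b)\,(\log(1/a))^{-\eta}$ near the origin, the sequence $h_k=\exp(-2^k)$ gives (a) for every $\eta>1$. The Dini condition for $\phi(h,h)$ would require $\eta>2$.
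\end{example}

\begin{example}[Exact Constants]
Let $\phi$ be homogeneous of degree $\theta>1$. For the gauge $\phi(u-s,t-u)$,
\[
\Omega(s,t)=C_\phi\,(t-s)^\theta,\qquad C_\phi=\inf_{0<x<1}\frac{\phi(x,1-x)}{1-x^\theta-(1-x)^\theta}.
\]
For the upper bound, cut every piece in the ratio $x:(1-x)$ for many generations, and then cut at the points of $F$. For the lower bound, apply \eqref{error} to the germ $C_\phi(t-s)^\theta$, which obeys the gauge and has $\mathcal J=0$. When $\phi=(a+b)^\theta$, this is the constant $(1-2^{1-\theta})^{-1}$ of \cite{FPM}.
\end{example}

\section{Rough integration}

Let $p>1$ and $n=[p]$. Let $G^{(n)}(\R^d)$ be the free nilpotent group of step $n$, with $\pi_k$ the projection to level $k$. A \emph{$p$-rough path} here means a continuous path $g$ in $G^{(n)}(\R^d)$ of finite $p$-variation, as in \cite[Section 5]{LY}. We put $\omega(s,t)=\|g\|^p_{p\text{-var},[s,t]}$.

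A \emph{modulus} is a continuous, concave, nondecreasing function $m$ on $[0,\infty)$ with $m(0)=0$. We write $f\in C^{k,m}$ if $f$ has bounded derivatives of orders $0,\dots,k$ and $\|D^kf(y)-D^kf(y')\|\le Cm(|y-y'|)$.

For a one-form $f\in C^{n-1,m}$ on $\R^d$, the rough integral is the integral of the cocyclic one-form
\[
\beta_s(a,b)=\sum_{l=0}^{n-1}D^lf(\pi_1g_s)\,\pi_{l+1}\big(g_s^{-1}a(b-1)\big).
\]
The last tensor factor is the argument of the one-form. The germ is
\begin{equation}\label{roughgerm}
\mu_{s,t}=\sum_{l=0}^{n-1}D^lf(\pi_1g_s)\,\pi_{l+1}(g_{s,t}).
\end{equation}

\begin{theorem}[Rough Integration]\label{rough}
Let $p>1$ and let $m$ be a modulus. The Riemann sums of \eqref{roughgerm} converge for every $d$, every $p$-rough path over $\R^d$ and every one-form $f\in C^{n-1,m}$ if and only if
\begin{equation}\label{roughdini}
\int_0^1m(h)\,h^{n-p-1}\,dh<\infty .
\end{equation}
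In that case, with $C$ depending only on $p$, $d$ and the norm of $f$,
\[
\Big\|\int_s^t\beta(g)\,dg-\mu_{s,t}\Big\|\le C\,\omega(s,t)\int_0^{\omega(s,t)^{1/p}}m(h)\,h^{n-p-1}\,dh .
\]
\end{theorem}

\begin{remark}
Sufficiency is a direct application of a Dini-type sewing lemma, and the content of the theorem is the converse. It does not follow from Corollary \ref{oneforms}, because the one-form must now come from a function on a finite-dimensional space. For integer $p$ our counterexample lives in $\R^4$. For non-integer $p$ its dimension depends on $p$, and we do not determine the least possible dimension.
\end{remark}

\begin{proof}[Proof of sufficiency]
Write $x=\pi_1g$ and $x_{s,u}=x_u-x_s$. The symmetric part of $\pi_j(g_{s,u})$ is $x_{s,u}^{\otimes j}/j!$, so, as in \cite[Section 5]{LY},
\[
(\beta_u-\beta_s)(g_u,g_{u,t})=\sum_{k=1}^n\Big(D^{k-1}f(x_u)-\sum_{j=0}^{n-k}D^{k-1+j}f(x_s)\frac{x_{s,u}^{\otimes j}}{j!}\Big)\pi_k(g_{u,t}).
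\]
By Taylor's theorem this is bounded by $V(\omega(s,t))$, where $V(h)=Cm(h^{1/p})h^{n/p}$. Since $V(2h)\le4V(h)$, Example \ref{dini} gives $R(h)\le C\int_0^hV(y)y^{-2}dy$. Substitute $y\mapsto y^p$, and apply Theorem \ref{series} and Corollary \ref{oneforms}.
\end{proof}

For the converse, assume that \eqref{roughdini} fails. We use three published results.
\begin{itemize}
\item \emph{Assouad} \cite{A}. For $p>1$ and a compact interval, there are $d$ and a path $x$ in $\R^d$ with $|x_t-x_s|\asymp|t-s|^{1/p}$.
\item \emph{Lyons and Victoir} \cite{LV}. For non-integer $p>1$, every $1/p$-H\"older path in $\R^d$ lifts to a $p$-rough path.
\item \emph{Whitney's extension theorem} \cite{Gl}, \cite[Chapter VI]{S}. Let $m\not\equiv0$ be a modulus. Let $(P_y)$ be polynomials of degree at most $k$, with bounded coefficients, indexed by a compact subset of $\R^d$. Suppose that
\[
|\partial^\alpha(P_y-P_{y'})(y)|\le C|y-y'|^{k-|\alpha|}m(|y-y'|),\qquad|\alpha|\le k.
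\]
Then some function in $C^{k,m}(\R^d)$ has Taylor polynomial $P_y$ at each point $y$ of the set.
\end{itemize}
The use of a snowflake curve to prescribe a function independently of its derivatives goes back to Whitney \cite{W}. Lacunary counterexamples go back to Young \cite{Y36}.

\subsection{Necessity for non-integer $p$}

Work on $[0,2\pi]$. Let $x$ be an Assouad path with $x_0=0$, and put $y_t=\sum_{k\ge0}2^{-k/p}\sin(2^kt)$. The pair $(x,y)$ is $1/p$-H\"older, and we let $g$ be a lift of it. Put
\[
\rho(h)=h^{(n-1)/p}\,m(h^{1/p}),
\]
and let $C^\rho$ be the Banach space of real functions on $[0,2\pi]$ with $|Y_t-Y_s|\le C\rho(|t-s|)$.

For $Y\in C^\rho$, the constant polynomials $P_{x_t}=Y_t$ satisfy Whitney's condition with $k=n-1$. So there is $F\in C^{n-1,m}$ with $F(x_t)=Y_t$ whose derivatives of orders $1,\dots,n-1$ vanish on the curve. For $f=F(x)\,dy$, the germ \eqref{roughgerm} is $Y_s(y_t-y_s)$.

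Suppose that the Riemann sums converge for every $Y\in C^\rho$. By the Banach--Steinhaus theorem, their limit is a bounded functional on $C^\rho$. We test it on
\[
Y^K_t=\sum_{k=0}^Kc_k\cos(2^kt),\qquad c_k=\rho(2^{-k})-\rho(2^{-k-1})\ge0 .
\]
The function $\rho(h)h^{-n/p}$ is nonincreasing, and $n<p$. Hence, for $h=|t-s|\le1$,
\[
|Y^K_t-Y^K_s|\le2\sum_{2^{-k}\le h}c_k+h\sum_{2^{-k}>h}2^k\rho(2^{-k})
\le2\rho(h)+\rho(h)\sum_{2^{-k}>h}(2^kh)^{1-n/p}\le C\rho(h).
\]
Also $|Y^K|\le\rho(1)$, so the $Y^K$ are bounded in $C^\rho$. As $Y^K$ is smooth, the functional takes the value
\[
-\int_0^{2\pi}y\,dY^K=\pi\sum_{k\le K}c_k2^{k(1-1/p)}.
\]
These values are unbounded, because $p>1$ and
\[
\infty=\sum_km(2^{-k/p})2^{k(1-n/p)}=\sum_k\rho(2^{-k})2^{k(1-1/p)}
=\sum_jc_j\sum_{k\le j}2^{k(1-1/p)}\le C\sum_jc_j2^{j(1-1/p)} .
\]
This is a contradiction. \qed

\subsection{Necessity for integer $p$}

Now $p=n\ge2$ and $\int_0^1m(h)\,dh/h=\infty$. The theorem of Lyons and Victoir is not available, and we construct the rough path directly on $[0,1]$. Put
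\[
N=3^n+1,\qquad r=N^{-1/n}\in(\tfrac14,\tfrac13),\qquad q=\frac{\log4}{\log(1/r)}\in(1,2).
\]

\emph{Step 1. A curve, and a function on it that is not affine at any scale.}
Let $\gamma=(\gamma^1,\gamma^2):[0,1]\to\R^2$ be the von Koch curve from $(0,0)$ to $(1,0)$ made of four similar pieces of ratio $r$, in its self-similar parametrization. It has the classical properties
\[
|\gamma(u)-\gamma(v)|\asymp|u-v|^{1/q},\qquad \gamma(1-u)=(1-\gamma^1(u),\gamma^2(u)),\qquad\gamma(\tfrac14)=(r,0).
\]
Put
\[
H(u)=\sum_{k\ge0}r^k\operatorname{dist}(4^ku,\mathbb Z),\qquad \mathcal E=\operatorname{span}\{1,u,\gamma^1,\gamma^2\}.
\]
The function $H$ is $1/q$-H\"older, and $H(1-u)=H(u)$. The space $\mathcal E$ is invariant under $u\mapsto1-u$. For integers $0\le j<4^k$ and $e\in\mathcal E$, the following functions of $u\in[0,1]$ belong to $\mathcal E$:
\begin{equation}\label{selfsim}
e\big(4^{-k}(j+u)\big),\qquad H\big(4^{-k}(j+u)\big)-r^kH(u).
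\end{equation}
Moreover $H\notin\mathcal E$. Otherwise symmetry would give $H=a+b\gamma^2$, whereas $\gamma^2(0)=\gamma^2(\frac14)$ and $H(0)\ne H(\frac14)$.

\emph{Step 2. A time change.}
Since $N$ is even and $N\ge4$, there is a walk $0=v_0,v_1,\dots,v_N=4$ in $\{0,\dots,4\}$ with steps $\pm1$. By the contraction principle there is a continuous $\xi:[0,1]\to[0,1]$ with $\xi(0)=0$, $\xi(1)=1$ and
\[
\xi\Big(\frac{i+t}N\Big)=\frac{v_i+(v_{i+1}-v_i)\xi(t)}4,\qquad 0\le i<N,\quad 0\le t\le1.
\]
Let $D_k$ be the partition of $[0,1]$ into $N^k$ equal intervals. On each of them, after rescaling time, $\xi$ has the form $4^{-k}(j+\xi)$ or $4^{-k}(j+1-\xi)$. In particular, $\xi$ is $q/n$-H\"older.

Since $q<2$, Young integration defines the signature path $\Gamma$ of $\gamma$ in $G^{(n)}(\R^2)$. It is $1/q$-H\"older in the homogeneous metric \cite[Theorem 2.2.1]{L98}. So $\mathbf x_t=\Gamma_{\xi(t)}$ is a $1/n$-H\"older path in $G^{(n)}(\R^2)$, lying above $x_t=\gamma(\xi(t))$.

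\emph{Step 3. The rough path.}
As $\xi$ is onto, $H\circ\xi\notin\mathcal E\circ\xi$. By orthogonal projection in $L^2[0,1]$, there is a bounded function $\zeta$ with
\[
\int_0^1e(\xi(t))\zeta(t)\,dt=0\quad(e\in\mathcal E),\qquad\int_0^1H(\xi(t))\zeta(t)\,dt=1 .
\]
Extend $\zeta$ periodically, and put $dz^k_t=r^{-k}\zeta(N^kt)\,dt$ for $k\ge0$. By \eqref{selfsim} and Step 2,
\begin{equation}\label{moments}
\int_Idz^k=0,\quad\int_Ix\,dz^k=0\quad(I\in D_k),\qquad
\int_0^1H(\xi)\,dz^k=1,\qquad\int_0^1|dz^k|\le Cr^{-k}.
\end{equation}
Put $z^k_{s,t}=\int_s^tdz^k$ and $w^k_{s,t}=\int_s^t(x_v-x_s)\,dz^k_v$. Intervals of $D_k$ contained in $[s,t]$ contribute nothing to either integral, so only two end pieces matter. With $h=t-s$, this gives
\[
|z^k_{s,t}|\le CN^{k/n}\min(h,N^{-k}),\qquad |w^k_{s,t}|\le Ch^{1/n}N^{k/n}\min(h,N^{-k}).
\]
Hence $z=\sum_kz^k$ and $w=\sum_kw^k$ converge, and
\[
|z_{s,t}|\le Ch^{(n-1)/n},\qquad|w_{s,t}|\le Ch,\qquad w_{s,t}=w_{s,u}+w_{u,t}+(x_u-x_s)z_{u,t}.
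\]

Regard $\R^2$ as the span of $e_1,e_2$ in $\R^4$. Let $\ell=\operatorname{ad}_{e_3}^{\,n-2}e_4$, a Lie element of degree $n-1$, and define
\[
g_t=\exp\big(z_{0,t}\,\ell+[w_{0,t},\ell]\big)\,\mathbf x_t\in G^{(n)}(\R^4).
\]
The brackets $[w,\ell]$ are central, and $\mathbf x_s^{-1}\ell\,\mathbf x_s=\ell-[x_s,\ell]$. Therefore
\[
g_{s,t}=\exp\big(z_{s,t}\,\ell+[w_{s,t},\ell]\big)\,\mathbf x_{s,t},
\]
and $g$ is $1/n$-H\"older. In particular it is an $n$-rough path.

Consider a one-form $f=F(y^1,y^2,y^3)\,dy^4$. Only words ending in $e_4$ contribute to \eqref{roughgerm}. In $g_{s,t}$ these terms are
\[
z_{s,t}\,e_3^{\otimes(n-2)}\otimes e_4\qquad\text{and}\qquad w_{s,t}\otimes e_3^{\otimes(n-2)}\otimes e_4 .
\]
When $n=2$ there is also a multiple of $e_4\otimes e_4$, which contributes nothing because $F$ does not depend on $y^4$. The third coordinate of $\pi_1g$ is zero. Thus
\begin{equation}\label{germG}
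\mu_{s,t}=G(x_s)\,z_{s,t}+\nabla G(x_s)\cdot w_{s,t},\qquad G=\partial_3^{\,n-2}F(\cdot,\cdot,0).
\end{equation}

\emph{Step 4. The one-form.}
We have $|H(u)-H(v)|\le C|\gamma(u)-\gamma(v)|$. So the polynomials $H(u)(y^3)^{n-2}/(n-2)!$, attached to the points $(\gamma(u),0)\in\R^3$, satisfy Whitney's condition with $k=n-2$ and the Lipschitz modulus. Let $F_\infty$ be an extension, and let $F_j$ be its mollification at scale $r^j$. Let $G_j$ correspond to $F_j$ as in \eqref{germG}. Uniformly in $j\ge0$,
\begin{equation}\label{mollify}
\max_{l\le n-1}\|D^lF_j\|_\infty\le C,\qquad\|D^nF_j\|_\infty\le Cr^{-j},\qquad|G_j(\gamma(u))-H(u)|\le Cr^j .
\end{equation}

Interpolate $m$ linearly between the points $r^j$, and keep it constant on $[1,\infty)$. The result is a concave minorant of $m$. It can therefore be written as $\sum_{j\ge0}a_j\min(1,hr^{-j})$, with $a_j\ge0$ and $\sum_ja_j=m(1)$. Evaluating at $h=r^k$ and summing over $k$, we get
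\begin{equation}\label{adiv}
2\sum_j(j+1)a_j\ge\sum_km(r^k)=\infty .
\end{equation}
Put $F=\sum_ja_jF_j$. By \eqref{mollify}, the derivative $D^{n-1}F$ has modulus at most $C\sum_ja_j\min(1,hr^{-j})\le Cm(h)$. So $f=F\,dy^4$ belongs to $C^{n-1,m}$.

\emph{Step 5. Divergence.}
Let $S_K(G)$ be the Riemann sum of \eqref{germG} over $D_K$. By \eqref{moments}, the terms $z^k$ and $w^k$ with $k\ge K$ vanish on the intervals of $D_K$. Hence
\[
S_K(G_j)=\sum_{k<K}\ \sum_{[s,t]\in D_K}\int_s^t\big(G_j(x_s)+\nabla G_j(x_s)\cdot(x_v-x_s)\big)\,dz^k_v .
\]
The integrand differs from $G_j(x_v)$ by at most $Cr^K$, and $\sum_{k<K}\int|dz^k|\le Cr^{-K}$. So, uniformly in $j$ and $K$,
\[
S_K(G_j)=\sum_{k<K}\int_0^1G_j(x)\,dz^k+O(1).
\]
For $k\le j$, \eqref{moments} and \eqref{mollify} show that the integral is $1+O(r^{j-k})$. For $k>j$, subtract from $G_j$ an affine Taylor polynomial on each interval of $D_k$. This does not change the integral, by \eqref{moments}, and shows that it is $O(r^{-j}r^{2k}r^{-k})=O(r^{k-j})$. Thus $S_K(G_j)=\min(j+1,K)+O(1)$.

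For $G=\sum_ja_jG_j$ we conclude from \eqref{adiv} that
\[
S_K(G)\ge\sum_ja_j\min(j+1,K)-Cm(1)\longrightarrow\infty\qquad\text{as }K\to\infty.
\]
The Riemann sums diverge, which completes the proof of Theorem \ref{rough}. \qed

\end{document}
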